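\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\title[The Lebesgue property and asymptotic models]{The Lebesgue property of Riemann integrability and $\ell_1$ asymptotic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\begin{abstract}
Pizzotti, and later Gaebler and Sar\i, characterized the Lebesgue property of a Banach space by a lower bound for certain finite averages of basic vectors selected from a Haar system of partitions of $\N$. We prove that the Lebesgue property is equivalent to a much stronger condition: the branches of every Haar system can be given strictly positive weights so that every sequence of branches carries an asymptotic model dominating the weighted $\ell_1$ norm. Two examples show that the natural further strengthenings are false. We also prove that Schur subspaces of $L$-embedded spaces have the Lebesgue property, which extends the $L_1$ theorem of Pe\l czy\'nski and da Rocha Filho to preduals of von Neumann algebras.
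\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space. Lebesgue's criterion says that a bounded scalar function on $[0,1]$ is Riemann-integrable exactly when it is continuous almost everywhere. For $X$-valued functions the condition remains sufficient, and $X$ has the \emph{Lebesgue property} when it also remains necessary. The space $\ell_1$ and Tsirelson's space have this property, while $c_0$ and $\ell_p$, $1<p<\infty$, do not. We refer to \cite{GS,Rod} for the history of the subject.

Pizzotti \cite{Piz} and, independently, Gaebler and Sar\i\ \cite{GS} proved that $X$ has the Lebesgue property if and only if every normalized basic sequence $(e_i)$ in $X$ is Haar-$\ell_1^+$. This means that, however $\N$ is repeatedly halved into infinite sets, there are arbitrarily deep levels at which one can select an index from each set so that the average of the selected vectors has norm bounded away from zero. The property lies between two asymptotic conditions. It holds if every asymptotic model of $X$ is equivalent to the unit vector basis of $\ell_1$ \cite{GS}, and it implies that every spreading model is, by a result of Pe\l czy\'nski and da Rocha Filho (see \cite{Hay,Nar}). Neither implication can be reversed, even after passing to a subspace. This is shown in \cite{GS} for the first and by Gaebler, Motakis and Sar\i\ \cite{GMS} for the second.

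The Haar-$\ell_1^+$ condition concerns finite sums with equal coefficients. It does not say which of the sets contribute to the norm, and the selections made at different levels are unrelated. We show that the Lebesgue property in fact gives a lower $\ell_1$ estimate for all coefficients, along infinitely many arbitrarily prescribed branches of the system. Our main result (Theorem \ref{main}) is that \emph{$X$ has the Lebesgue property if and only if, for every normalized basic sequence and every Haar system, there is a strictly positive function $\theta$ on the set of branches such that every sequence of branches $(\xi_j)$ is followed by an array whose asymptotic model satisfies}
\[
\Big\|\sum_j a_jv_j\Big\|\ge\sum_j\theta(\xi_j)|a_j|\qquad\text{\emph{for all scalars}}.
\]
Two unweighted characterizations follow. The first is a local converse to the asymptotic model criterion of \cite{GS}: \emph{there is one set of the Haar system inside which every sequence of sets of the system supports an $\ell_1$ asymptotic model, with a uniform constant}. The second is finite: \emph{at every level, all but an $\ep$-proportion of the sets have representatives that are $C(\ep)$-equivalent to the $\ell_1$ basis}.

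One would like to go further and find a single subsequence, meeting every set below some node of the system, that generates an $\ell_1$ spreading model. This would make the Lebesgue property a ``somewhere dense'' version of the spreading model condition. We show in Section \ref{examples} that \emph{such a subsequence need not exist, and $\theta$ need not be bounded below on any open set}. A second, nonseparable, example shows that the weights cannot in general be assigned to all basic sequences of $X$ at once. We do not know whether this can be done in separable spaces.

The other main result of \cite{GS} is a proof of the theorem of Pe\l czy\'nski and da Rocha Filho that a subspace of $L_1[0,1]$ has the Lebesgue property if all of its spreading models are equivalent to the $\ell_1$ basis. Haydon \cite{Hay} obtained the same conclusion for stable spaces with uniformly separable types. In Section \ref{Lemb} we show, without any stability assumption, that \emph{every Schur subspace of an $L$-embedded space has the Lebesgue property}, and deduce the $L_1$ theorem for preduals of von Neumann algebras.

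The proof of Theorem \ref{main} uses the Haar-$\ell_1^+$ characterization, applied to an auxiliary Haar system, together with Milliken's tree theorem \cite{Mil}. Several ideas are adapted from elsewhere. The passage from measure to category was suggested by the theory of sets of extended uniqueness \cite{KL}. The use of separation to obtain a strictly positive weight goes back to Kelley \cite{Kel}, and the recursion in Proposition \ref{weights} is modelled on Miller's proof of the $\mathbb G_0$ dichotomy \cite{Miller}. Lemma \ref{diag} is a variant of the averaging over cyclic permutations used in \cite{GS}. Our examples borrow the use of limit measures from \cite{AGM} and the use of a metric constraint from \cite{GMS}.

\section{Background Material}

\subsection{Haar systems}
Let $\mathcal D$ be the tree of finite $0$--$1$ sequences, called \emph{nodes}, and let $\Delta=\{0,1\}^\N$ be the Cantor set of \emph{branches}. In any tree of sequences, $|\lambda|$ is the length of $\lambda$, and $\nu\succeq\lambda$ means that $\nu$ extends $\lambda$. We write $\xi|m$ for the initial segment of $\xi$ of length $m$ and $[\lambda]$ for the cylinder of branches extending $\lambda$. For $P\subset\Delta$ we put $P|m=\{\xi|m:\xi\in P\}$.

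\begin{definition}
A \emph{Haar system} is a family $(A_\lambda)_{\lambda\in\mathcal D}$ of infinite sets such that $A_\emptyset=\N$ and each $A_\lambda$ is the disjoint union of $A_{\lambda0}$ and $A_{\lambda1}$. A normalized basic sequence $(e_i)$ is \emph{Haar-$\ell_1^+$} if for every Haar system there is $c>0$ such that, for infinitely many $m$, there are $i_\nu\in A_\nu$ with $i_\nu\ge2^m$, $|\nu|=m$, satisfying
\[
\Big\|2^{-m}\sum_{|\nu|=m}e_{i_\nu}\Big\|\ge c.
\]
\end{definition}

All that we need about Riemann integration is contained in the next statement. See \cite[Proposition 2.3, Theorem 3.1 and its proof, and Proposition 4.3]{GS}.

\begin{theorem}\label{known}
\textup{(a)} A Banach space has the Lebesgue property if and only if every normalized basic sequence in it is Haar-$\ell_1^+$. If the space has a basis, it suffices to test the normalized block bases of that basis.

\textup{(b)} Every spreading model of a space with the Lebesgue property is equivalent to the unit vector basis of $\ell_1$.
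\end{theorem}

We use (b) in the following form. If $(u_l)$ is a seminormalized basic sequence in a space with the Lebesgue property, then there are $\gamma>0$ and an infinite set $H\subset\N$ such that, for every $L$,
\begin{equation}\label{spread}
\Big\|\sum_{q=1}^La_qu_{l_q}\Big\|\ge\gamma\sum_{q=1}^L|a_q|
\end{equation}
for all scalars and all $l_1<\dots<l_L$ in $H$ with $l_1$ sufficiently large.

\subsection{Asymptotic models}
Following Halbeisen and Odell \cite{HO}, we consider arrays $(x^j_l)$ of unit vectors whose rows $(x^j_l)_l$ and whose diagonals $(x^j_{l_j})_{j=1}^k$, $k\le l_1<\dots<l_k$, are basic with a common constant. Such an array \emph{generates the asymptotic model} $(v_j)$ if there are $\delta_k\to0$ with
\[
\bigg|\Big\|\sum_{j=1}^ka_jx^j_{l_j}\Big\|-\Big\|\sum_{j=1}^ka_jv_j\Big\|\bigg|\le\delta_k
\]
whenever $k\le l_1<\dots<l_k$ and $|a_j|\le1$.

\begin{definition}
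Fix a normalized basic sequence $(e_i)$ and a Haar system $(A_\lambda)$. A subsequence $(e_{i_l})$ \emph{follows} the branch $\xi$ if, for every $m$, we have $i_l\in A_{\xi|m}$ for all large $l$. An array \emph{follows} the sequence of branches $(\xi_j)$ if its $j$th row follows $\xi_j$ for every $j$.
\end{definition}

Fix a free ultrafilter on $\N$. All iterated limits below are taken along it. The next lemma is standard.

\begin{lemma}\label{ultra}
Let $(x^j_m)_m$, $j\in\N$, be subsequences of a normalized basic sequence $(e_i)$. There are $m_1<m_2<\cdots$ such that the array $(x^j_{m_l})$ generates an asymptotic model with
\[
\Big\|\sum_{j=1}^ka_jv_j\Big\|=\lim_{n_1}\cdots\lim_{n_k}\Big\|\sum_{j=1}^ka_jx^j_{n_j}\Big\|.
\]
\end{lemma}
\begin{proof}
For $a\in[-1,1]^k$ and $0\le p\le k$, let $g_a(n_1,\dots,n_p)$ be the iterated limit of the norm on the right in its last $k-p$ variables. For each $k$, fix a finite $1/k$-net of $[-1,1]^k$ in the $\ell_1$ metric. Choose $m_l>m_{l-1}$ so that
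\[
|g_a(n_1,\dots,n_p,m_l)-g_a(n_1,\dots,n_p)|<k^{-2}
\]
whenever $p<k\le l$, $a$ is in the $k$th net, and $n_1,\dots,n_p\in\{m_1,\dots,m_{l-1}\}$. Require also that $x^1_{m_l},\dots,x^l_{m_l}$ come later in $(e_i)$ than all $x^j_{m_{l'}}$ with $j,l'<l$. These are finitely many conditions, each holding on a set in the ultrafilter. The diagonals are then subsequences of $(e_i)$, and we may take $\delta_k=3/k$.
\end{proof}

\begin{lemma}\label{diag}
Let $L\ge k$, and let $w_{q,j}$, $q\le L$, $j\le k$, be vectors with $\|w_{q,j}\|\le M_j$. If $\|\sum_{j=1}^kw_{q+j-1,j}\|\le\ep$ for $1\le q\le L-k+1$, then
\[
\Big\|\sum_{q=1}^L\sum_{j=1}^kw_{q,j}\Big\|\le L\ep+k\sum_{j=1}^kM_j.
\]
\end{lemma}
\begin{proof}
The diagonals are disjoint, and they omit $k-1$ terms for each $j$.
\end{proof}

\subsection{Strong subtrees}
Let $U$ be a tree of finite sequences of positive integers in which the immediate successors of each $s$ are $s1,\dots,sk(s)$, where $1\le k(s)<\infty$. A \emph{strong subtree} of height $h\le\infty$ with levels $l_0<l_1<\cdots$ is a set $S=\bigcup_{n<h}S(n)\subset U$ with the following properties. The members of $S(n)$ have length $l_n$, and $S(0)$ consists of a single root. For $n+1<h$, the set $S(n+1)$ consists of exactly one extension of $sj$ for each $s\in S(n)$ and $j\le k(s)$. We call this extension the $j$th successor of $s$ in $S$.

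A \emph{forest} is a finite family of strong subtrees with the same levels. A \emph{subforest} of $(V_1,\dots,V_d)$ is a forest $(S_1,\dots,S_d)$ with $S_i\subset V_i$ for every $i$. We use the product form of Milliken's theorem \cite{Mil}; see also \cite[Theorem 2.2]{BCHKV}.

\begin{theorem}\label{milliken}
If the subforests of height $k<\infty$ of an infinite forest are coloured with finitely many colours, then there is an infinite subforest all of whose subforests of height $k$ have the same colour.
\end{theorem}

Call a tuple $(t_1,\dots,t_k)$ in $U$ \emph{regular} if $|t_1|<\dots<|t_k|$ and, whenever $p<q$, the entry of $t_q$ in position $|t_p|+1$ equals $1$.

\begin{lemma}\label{regular}
Let $(V_1,\dots,V_d)$ be an infinite forest, let $k\le d$, and let $\chi$ be a finite colouring of $V_1\times\dots\times V_k$. There is an infinite subforest $(W_1,\dots,W_d)$ such that $\chi$ is constant on the regular tuples in $W_1\times\dots\times W_k$.
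\end{lemma}
\begin{proof}
Give a subforest $(S_1,\dots,S_d)$ of height $k$ the colour $\chi(t_1,\dots,t_k)$, where $t_p\in S_p(p-1)$ is reached from the root of $S_p$ by always taking the first successor. Let $(W_1,\dots,W_d)$ be given by Theorem \ref{milliken}. Given a regular tuple $(t_1,\dots,t_k)$ in $W_1\times\dots\times W_k$, choose a subforest of $(W_1,\dots,W_d)$ with levels $|t_1|,\dots,|t_k|$ whose $p$th tree contains $t_p$ for $p\le k$. By regularity, the colour of this subforest is $\chi(t_1,\dots,t_k)$.
\end{proof}

\section{A characterization by asymptotic models}

Here is the main theorem. In each of (2)--(4), the assertion is made for every normalized basic sequence $(e_i)$ in $X$ and every Haar system $(A_\lambda)$, and the objects obtained may depend on both.

\begin{theorem}\label{main}
The following are equivalent for a Banach space $X$.
\begin{enumerate}
\item $X$ has the Lebesgue property.
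\item There is $\theta:\Delta\to(0,1]$ such that every sequence of branches $(\xi_j)_{j=1}^\infty$ is followed by an array generating an asymptotic model $(v_j)$ with
\[
\Big\|\sum_{j=1}^ka_jv_j\Big\|\ge\sum_{j=1}^k\theta(\xi_j)|a_j|
\]
for all $k$ and all scalars.
\item There are a node $\lambda$ and a constant $C$ such that, for every sequence of nodes $\lambda_j\succeq\lambda$, some array whose $j$th row is a subsequence of $(e_i)_{i\in A_{\lambda_j}}$ generates an asymptotic model $C$-equivalent to the unit vector basis of $\ell_1$.
\item For every $\ep>0$ there is $C$ with the following property. For all $m,M\in\N$ there are $E\subset\{0,1\}^m$ with $|E|\ge(1-\ep)2^m$ and indices $i_\nu\in A_\nu\cap[M,\infty)$, $\nu\in E$, such that $(e_{i_\nu})_{\nu\in E}$ is $C$-equivalent to the unit vector basis of $\ell_1^{|E|}$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication from (1) to (2), which takes two steps. The first produces, at each level, one selection that works for all convex combinations. The second turns these estimates at single levels into an estimate across levels. In both propositions, $X$ has the Lebesgue property, and a Haar system $(A_\lambda)$ and a normalized basic sequence $(e_i)$ with basis constant $K$ are fixed.

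Call $P\subset\Delta$ \emph{good} if there is $c>0$ such that, for all $m,M\in\N$, there are $i_\nu\in A_\nu\cap[M,\infty)$, $\nu\in P|m$, for which every convex combination of the vectors $e_{i_\nu}$ has norm at least $c$. Subsets of good sets are good.

\begin{proposition}\label{cover}
$\Delta$ is a countable union of good sets.
\end{proposition}
\begin{proof}
Let $O$ be the union of those cylinders that are covered by countably many good sets, and suppose that $F=\Delta\setminus O$ is nonempty. If $F\cap[\lambda]$ is nonempty, then it is not good, since otherwise $[\lambda]\subset O$. So for such a $\lambda$ and every $\ep>0$ there are $m$ and $M$ with the following property:
\begin{itemize}
\item[$(*)$] for every choice of $i_\nu\in A_\nu\cap[M,\infty)$, $\nu\in(F\cap[\lambda])|m$, some convex combination of the $e_{i_\nu}$ has norm less than $\ep$.
\end{itemize}
This persists when $m$ is increased, because a choice at a deeper level contains a choice at level $m$. We may therefore take $m>|\lambda|$.

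\smallskip
\noindent\textbf{Step 1: a tree of small convex combinations.}
We build, level by level, a finitely branching tree $U$, nodes $\lambda(s)$ whose cylinders meet $F$, and indices $i(s)\in A_{\lambda(s)}$ for $s\in U$. Start with $\lambda(\emptyset)=\emptyset$. Given $\lambda(s)$, apply $(*)$ with $\ep=2^{-|s|-1}$ and list $(F\cap[\lambda(s)])|m$ as $\lambda(s1),\dots,\lambda(sk(s))$. Choose the indices to be distinct, with those at level $n+1$ larger than all indices and all numbers $M$ used at level $n$. Put $x_s=e_{i(s)}$.

Let $\mathcal N_s$ be a finite $2^{-|s|-1}$-net, in the $\ell_1$ metric, of the probability vectors in $\mathbb R^{k(s)}$. We take its members to be probability vectors with strictly positive dyadic rational entries. By $(*)$,
\begin{equation}\label{net}
\text{if }t_j\succeq sj\text{ for all }j\le k(s),\text{ then }\Big\|\sum_ja_jx_{t_j}\Big\|<2^{-|s|}\text{ for some }a\in\mathcal N_s.
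\end{equation}

\noindent\textbf{Step 2: making the coefficients independent of the selection.}
We construct a second finitely branching tree $\Sigma$ and, for each $n$, an infinite forest $(V_\sigma)_{\sigma\in\Sigma,|\sigma|=n}$ in $U$. Start with $V_\emptyset=U$.

Given the $n$th forest, let $t_\sigma$ be the root of $V_\sigma$, and let $s_\sigma$ be the first successor of $t_\sigma$ in $V_\sigma$. Put $k_\sigma=k(s_\sigma)$, and give $\sigma$ the immediate successors $\sigma1,\dots,\sigma k_\sigma$. The sets $\{t\in V_\sigma:t\succeq s_\sigma j\}$, for $|\sigma|=n$ and $j\le k_\sigma$, form an infinite forest. Apply Lemma \ref{regular} to it once for each $\sigma$, colouring a tuple from the $k_\sigma$ trees belonging to $\sigma$ by a vector $a\in\mathcal N_{s_\sigma}$ as in \eqref{net}. Since $|s_\sigma|\ge n$, we obtain a subforest $(V_{\sigma j})$ and vectors $a^\sigma\in\mathcal N_{s_\sigma}$ such that
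\[
\Big\|\sum_ja_j^\sigma x_{t_j}\Big\|<2^{-n}\quad\text{for every regular tuple }(t_j)\in V_{\sigma1}\times\dots\times V_{\sigma k_\sigma}.
\]
This completes the recursion.

The roots $t_\sigma$ with $|\sigma|=n$ have a common length $d_n$, and $d_n$ is strictly increasing. If $|\tau|>n$, then $t_\tau$ extends $t_{\tau|n}1$, so its entry in position $d_n+1$ is $1$. Hence $(t_{\tau_1},\dots,t_{\tau_k})$ is regular whenever $|\tau_1|<\dots<|\tau_k|$. Writing $z_\sigma=x_{t_\sigma}$, we get
\begin{equation}\label{ordered}
\Big\|\sum_{j=1}^{k_\sigma}a^\sigma_jz_{\tau_j}\Big\|<2^{-|\sigma|}\quad\text{whenever }\tau_j\succeq\sigma j\text{ and }|\tau_1|<\dots<|\tau_{k_\sigma}|.
\end{equation}
The $z_\sigma$ are distinct terms of $(e_i)$, and deeper levels of $\Sigma$ give later terms. We regard them as a subsequence of $(e_i)$. In particular, \eqref{ordered} implies $a_j^\sigma\le2K2^{-|\sigma|}$.

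\smallskip
\noindent\textbf{Step 3: large averages.}
Let $I_\emptyset=[0,1]$, and divide each $I_\sigma$ into consecutive intervals $I_{\sigma j}$ of length $a_j^\sigma|I_\sigma|$. All endpoints are dyadic rationals, and $\max_{|\sigma|=n}|I_\sigma|\to0$. Choose an irrational point $r_\sigma\in I_\sigma$ for each $\sigma$. As $J$ ranges over the dyadic intervals, the sets $\{\sigma:r_\sigma\in J\}$ form a Haar system for the sequence $(z_\sigma)$.

By Theorem \ref{known}(a), there is $c>0$ such that for infinitely many $m$ there is a vector
\[
y=2^{-m}\sum_{|J|=2^{-m}}z_{\tau(J)}\quad\text{with}\quad\|y\|\ge c,
\]
where $r_{\tau(J)}\in J$ and each $z_{\tau(J)}$ has position at least $2^m$ in the sequence. Fix $n$ and take $m$ large. Then every $\tau(J)$ has length at least $n$, and every $I_\sigma$ with $|\sigma|\le n$ is a union of intervals $J$. If $J\subset I_\sigma$, then $r_{\tau(J)}$ is interior to both $I_\sigma$ and $I_{\tau(J)}$, so $\tau(J)\succeq\sigma$.

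Repeating this choice, we find $n_1<n_2<\cdots$ and vectors $y_l$ with $c\le\|y_l\|\le1$ such that, for every $n\le n_l$,
\[
y_l=\sum_{|\sigma|=n}|I_\sigma|\,y_{l,\sigma},\quad\text{where}\quad y_{l,\sigma}\in\operatorname{conv}\{z_\tau:\tau\succeq\sigma,\ n_l\le|\tau|<n_{l+1}\}.
\]
In particular, $(y_l)$ is a seminormalized block basis of $(e_i)$.

\smallskip
\noindent\textbf{Step 4: the contradiction.}
Fix $n$ and put $\kappa_n=\max_{|\sigma|=n}k_\sigma$. Let $L\ge\kappa_n$, and let $l_1<\dots<l_L$ satisfy $n_{l_1}>n$. For $|\sigma|=n$, put $w_{q,j}=a_j^\sigma y_{l_q,\sigma j}$. Each diagonal sum $\sum_jw_{q+j-1,j}$ is a convex combination of vectors of the form in \eqref{ordered}. Lemma \ref{diag} therefore gives $\|\sum_{q,j}w_{q,j}\|\le L2^{-n}+\kappa_n$. Multiplying by $|I_\sigma|$ and summing over $\sigma$, we obtain
\[
\Big\|\frac1L\sum_{q=1}^Ly_{l_q}\Big\|\le2^{-n}+\frac{\kappa_n}L.
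\]
Taking first $n$ and then $L$ large contradicts \eqref{spread} for $(y_l)$.
\end{proof}

\begin{proposition}\label{weights}
There are subsequences $(x_m(\xi))_m$ of $(e_i)$ following $\xi$, for $\xi\in\Delta$, and a function $\theta:\Delta\to(0,1]$ such that
\[
\lim_{m_1}\cdots\lim_{m_k}\Big\|\sum_{j=1}^ka_jx_{m_j}(\xi_j)\Big\|\ge\sum_{j=1}^k\theta(\xi_j)|a_j|
\]
for all branches $\xi_1,\dots,\xi_k$, not necessarily distinct, and all scalars.
\end{proposition}
\begin{proof}
By Proposition \ref{cover}, there is a countable partition of $\Delta$ into good sets $P_h$, with constants $c_h$. For each $h$ and $m$, choose indices $i_h(\nu)\in A_\nu$, $\nu\in P_h|m$, witnessing that $P_h$ is good. Arrange that, for fixed $h$, the indices at level $m+1$ exceed those at level $m$. Put $x_m(\xi)=e_{i_h(\xi|m)}$ for $\xi\in P_h$. This sequence follows $\xi$. Extend the notation linearly by $x_m(a)=\sum_\xi a(\xi)x_m(\xi)$ for $a\in c_{00}(\Delta)$.

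\smallskip
\noindent\textbf{Step 1: a lattice seminorm.}
For $\mathbf m=(m_1,\dots,m_{2L})$ and $a\in c_{00}(\Delta)$, define
\[
\rho_{L,\mathbf m}(a)=\frac1L\sup\bigg\{\Big\|\sum_{q=1}^L\big(x_{m_{2q}}(b_q)-x_{m_{2q-1}}(b_q)\big)\Big\|:|b_q|\le|a|\text{ for all }q\bigg\}.
\]
This is a seminorm, since any $b$ with $|b|\le|a|+|a'|$ splits as $b'+b''$ with $|b'|\le|a|$ and $|b''|\le|a'|$. It depends only on $|a|$ and is at most $2\|a\|_1$. If $\mathbf n$ is a sequence of length $p\le2L$, let $\rho_{L,\mathbf n}$ be the seminorm obtained by taking the iterated limit in the remaining $2L-p$ variables. Finally, put
\[
\rho(a)=\limsup_{L\to\infty}\rho_{L,\emptyset}(a).
\]
We claim that
\begin{equation}\label{dom}
\rho\Big(\sum_{j=1}^k|a_j|\delta_{\xi_j}\Big)\le2\lim_{m_1}\cdots\lim_{m_k}\Big\|\sum_{j=1}^ka_jx_{m_j}(\xi_j)\Big\|.
\end{equation}

Let $a=\sum_j|a_j|\delta_{\xi_j}$ and $L\ge k$. If $|b_q|\le a$, then $b_q=\sum_j\beta_{q,j}a_j\delta_{\xi_j}$ with $|\beta_{q,j}|\le1$. Put
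\[
w_{q,j}=\beta_{q,j}a_j\big(x_{m_{2q}}(\xi_j)-x_{m_{2q-1}}(\xi_j)\big),\qquad
R(\mathbf m)=\max_{p_1<\dots<p_k\le2L}\Big\|\sum_{j=1}^ka_jx_{m_{p_j}}(\xi_j)\Big\|.
\]
When all $\beta_{q,j}$ are $\pm1$, each diagonal sum $\sum_jw_{q+j-1,j}$ is a difference of two of the vectors in the definition of $R(\mathbf m)$. By convexity, its norm is at most $2R(\mathbf m)$ in general. Lemma \ref{diag} gives
\[
\rho_{L,\mathbf m}(a)\le2R(\mathbf m)+\frac{2k\|a\|_1}{L}.
\]
Iterated ultrafilter limits commute with finite maxima, and every term in $R(\mathbf m)$ has the iterated limit appearing in \eqref{dom}. Letting $L\to\infty$ proves the claim.

\smallskip
\noindent\textbf{Step 2: small sets of measures.}
Write $\langle\theta,a\rangle=\sum_\xi\theta(\xi)a(\xi)$. Let $\Theta$ be the set of functions $\theta:\Delta\to[0,2]$ such that $\langle\theta,|a|\rangle\le\rho(a)$ for all $a\in c_{00}(\Delta)$. Call a set $\cZ$ of finitely supported probability measures on $\Delta$ \emph{small} if some $\theta\in\Theta$ satisfies $\langle\theta,z\rangle>0$ for all $z\in\cZ$. Since $\Theta$ is closed under countable convex combinations, a countable union of small sets is small. We also have:
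\begin{itemize}
\item[$(**)$] if $\cZ$ is convex and not small, then for every $\ep>0$ the set $\{z\in\cZ:\rho(z)<\ep\}$ is not small.
\end{itemize}

Suppose instead that $\theta$ witnesses the smallness of the latter set. Then $\cZ'=\{z\in\cZ:\langle\theta,z\rangle=0\}$ is nonempty and convex, and $\rho\ge\ep$ on $\cZ'$. Separating $\cZ'$ from $\{\rho<\ep\}$ gives a linear functional $\varphi$ on $c_{00}(\Delta)$ with $|\varphi|\le\rho$ and $\varphi\ge\ep$ on $\cZ'$. Since $\rho(a)$ depends only on $|a|$, the function $\theta'(\xi)=|\varphi(\delta_\xi)|$ belongs to $\Theta$. Then $(\theta+\theta')/2$ shows that $\cZ$ is small, a contradiction.

\smallskip
\noindent\textbf{Step 3: the measures on each $P_h$ form a small set.}
Fix $h$, and suppose that the set $\cZ_0$ of finitely supported probability measures on $P_h$ is not small. We construct convex sets $\cZ_0\supset\cZ_1\supset\cdots$, none of them small, and integers $m_1<m_2<\cdots$ and $L_1,L_2,\dots$. They will satisfy
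\begin{equation}\label{promise}
\rho_{L_s,\mathbf n}(z)<1/s
\end{equation}
whenever $z\in\cZ_l$, $s\le l$, and $\mathbf n$ is an increasing sequence, possibly empty, of at most $2L_s$ of the numbers $m_s,\dots,m_l$.

Suppose that stage $l-1$ is complete, with $m_0=0$. Let $z\in\cZ_{l-1}$ satisfy $\rho(z)<1/l$. Then there is $L$ with $\rho_{L,\emptyset}(z)<1/l$. With $L_l=L$, the measure $z$ satisfies all the inequalities of stage $l$ that do not involve $m_l$. There are finitely many of them, they are strict, and
\[
\rho_{L_s,\mathbf n}(z)=\lim_m\rho_{L_s,(\mathbf n,m)}(z)
\]
when $\mathbf n$ has length less than $2L_s$. Hence there is $m>m_{l-1}$ such that $z$ satisfies all the inequalities of stage $l$ with $(L_l,m_l)=(L,m)$.

By $(**)$, these measures $z$ form a set that is not small. There are only countably many pairs $(L,m)$. So for one pair, the set $\cZ_l$ of all $z\in\cZ_{l-1}$ satisfying the inequalities of stage $l$ is not small. This set is convex because each $\rho_{L_s,\mathbf n}$ is a seminorm, and the recursion is complete.

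Pick $z_l\in\cZ_l$. For each $s$, the vectors $x_{m_s}(z_l)$, $l\in\N$, lie in the compact set
\[
C_s=\operatorname{conv}\{e_{i_h(\nu)}:\nu\in P_h|m_s\}.
\]
Along a subsequence of the $l$'s we thus have $x_{m_s}(z_l)\to u_s\in C_s$ for every $s$. By the choice of the indices, $(u_s)$ is a block basis of $(e_i)$ with $c_h\le\|u_s\|\le1$. Take $b_q=z_l$ in the seminorms in \eqref{promise} and pass to the limit. This gives
\[
\Big\|\sum_{q=1}^{L_s}(u_{s_{2q}}-u_{s_{2q-1}})\Big\|\le\frac{L_s}s\quad\text{whenever }s\le s_1<\dots<s_{2L_s}.
\]
For $1/s<2\gamma$, this contradicts \eqref{spread} for $(u_s)$.

\smallskip
Thus for each $h$ there is $\theta_h\in\Theta$ that is strictly positive on $P_h$. By \eqref{dom}, the function $\theta=\frac12\sum_{h\ge1}2^{-h}\theta_h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{weights} and Lemma \ref{ultra} show that (1) implies (2).

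Assume (2), and put $Q_n=\{\xi:\theta(\xi)\ge1/n\}$. These sets increase to $\Delta$. By Baire's theorem, some $Q_n$ is dense in a cylinder $[\lambda]$. Given $\lambda_j\succeq\lambda$, choose $\xi_j\in Q_n\cap[\lambda_j]$ and take the array provided by (2). Delete the first $d_j$ terms of its $j$th row, where $d_1\le d_2\le\cdots$ are so large that the remaining indices lie in $A_{\lambda_j}$. The asymptotic model is unchanged, so (3) holds with $C=n$.

Next, given $\ep>0$, choose $n$ so that the closure of $Q_n$ has measure at least $1-\ep$ for the uniform product measure on $\Delta$. For every $m$, the set $E=Q_n|m$ then has at least $(1-\ep)2^m$ elements. Apply (2) to a sequence of branches that begins with one member of $Q_n\cap[\nu]$ for each $\nu\in E$. A sufficiently distant diagonal of the array gives (4) with $C=2n$.

Finally, each of (3) and (4) provides $c>0$ such that, for every large $m$, there are $E\subset\{0,1\}^m$ and $i_\nu\in A_\nu\cap[2^m,\infty)$, $\nu\in E$, with $\|\sum_{\nu\in E}e_{i_\nu}\|\ge c2^m$. For $\nu\notin E$, choose $i_\nu\in A_\nu$ larger than $2^m$ and than all these indices. The sum over all $\nu$ has norm at least $c2^m/K$, where $K$ is the basis constant. So $(e_i)$ is Haar-$\ell_1^+$, and (1) follows from Theorem \ref{known}(a).
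\end{proof}

\noindent\textbf{Remark.} One cannot take $\theta$ constant in (2), $\lambda=\emptyset$ in (3), or $\ep=0$ in (4). Consider the space $(\sum_kX_k)_{\ell_1}$ from the remarks in \cite[Section 4]{GS}. Here $X_k$ is spanned by the vectors $(k^{-1}e_i,e_i)$ in $\ell_1\oplus_1\ell_2$, and the sum has the Lebesgue property. Choose a Haar system in which $A_{0^{k-1}1}$ indexes the normalized basis of $X_k$. The average of any $n$ of these basis vectors has norm at most $1/k+1/\sqrt n$, which rules out all three statements.

\section{Limits of the characterization}\label{examples}

Both examples in this section are built in the same way. Let $\Gamma$ be a set, and let $\mathcal S$ be a family of finite subsets of $\Gamma$, called \emph{special}. Put
\[
W=\Big\{f\in c_{00}(\Gamma):\|f\|_\infty\le1\text{ and }\sum_{\gamma\in S}|f(\gamma)|\le1\text{ for all }S\in\mathcal S\Big\}.
\]
Let $Z_{\mathcal S}$ be the completion of $c_{00}(\Gamma)$ under the norm $\|x\|=\sup_{f\in W}f(x)$. The unit vectors form a normalized $1$-unconditional basis, and $\|\sum_{\gamma\in S}e_\gamma\|\le1$ for $S\in\mathcal S$.

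Let $(y_i)$ be a normalized block basis of some sequence of distinct unit vectors. Choose $f_i\in W$ supported in $\supp y_i$ with $f_i(y_i)=1$ and $f_i(\gamma)y_i(\gamma)\ge0$ for all $\gamma$. Then $\pi_i(\{\gamma\})=f_i(\gamma)y_i(\gamma)$ defines a probability measure on $\supp y_i$.

\begin{lemma}\label{criterion}
Suppose that for every such $(y_i)$ and every Haar system $(B_\nu)$ there are a node $\lambda$ and $T\in\N$ with the following property. If $m\ge|\lambda|$ and $\nu_1,\dots,\nu_k$ are the extensions of $\lambda$ of length $m$, then there are $i_p\in B_{\nu_p}\cap[2^m,\infty)$ and sets $G_p\subset\supp y_{i_p}$ with $\pi_{i_p}(G_p)\ge1/2$ such that no special set meets more than $T$ of the $G_p$. Then $Z_{\mathcal S}$ has the Lebesgue property.
\end{lemma}
\begin{proof}
The functional $T^{-1}\sum_pf_{i_p}1_{G_p}$ belongs to $W$. It is at least $1/(2T)$ on each $y_{i_p}$ and vanishes on the other $y_i$. Since $k=2^{m-|\lambda|}$, the sequence $(y_i)$ is Haar-$\ell_1^+$. By Theorem \ref{known}(a), the closed span of any countably many unit vectors has the Lebesgue property. Every basic sequence lies in such a span, so the same theorem applies to $Z_{\mathcal S}$.
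\end{proof}

\subsection{Somewhere dense subsequences}
Given a Haar system $(A_\lambda)$, call $H\subset\N$ \emph{somewhere dense} if there is $\lambda$ such that $H\cap A_\nu$ is infinite for every $\nu\succeq\lambda$. If $(e_i)_{i\in H}$ generates an $\ell_1$ spreading model for some such $H$, then the conclusion of Theorem \ref{main}(3) holds. The Lebesgue property does not provide such a set.

\begin{proposition}\label{thomae}
There are a Banach space with the Lebesgue property, a normalized $1$-unconditional basis $(e_n)$ of it, and a Haar system with the following properties.
\begin{enumerate}
\item Every $\theta$ as in Theorem \ref{main}(2) has infimum zero on every cylinder.
\item If $H$ is somewhere dense, then $(e_n)_{n\in H}$ does not generate an $\ell_1$ spreading model. Moreover, some array of its subsequences generates an asymptotic model that is not equivalent to the $\ell_1$ basis.
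\end{enumerate}
\end{proposition}
\begin{proof}
Fix any Haar system $(A_\lambda)$. For $n\in\N$, let $\beta_n$ be the branch with $n\in A_{\beta_n|m}$ for all $m$. Choose pairwise disjoint sets $F_t=\{\zeta_{t,1},\dots,\zeta_{t,t}\}\subset\Delta$, $t\in\N$, so that every cylinder contains $F_t$ for infinitely many $t$. Call $\{n_1<\dots<n_t\}$ \emph{$t$-special} if, with $n_0=t$, we have $n_1>n_0$ and
\[
n_j\in A_{\zeta_{t,j}|n_{j-1}}\qquad(1\le j\le t).
\]
Let $\mathcal S$ consist of the $t$-special sets for all $t$, and consider $Z_{\mathcal S}$.

Suppose that $t$ consecutive rows of an array follow $\zeta_{t,1},\dots,\zeta_{t,t}$. Choosing one entry from each row in turn, we obtain arbitrarily distant diagonals indexed by $t$-special sets. The corresponding $t$ vectors of the asymptotic model therefore have a sum of norm at most $1$. This gives $\min_{F_t}\theta\le1/t$ and proves (1).

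If $H$ is somewhere dense, with node $\lambda$, then for each $F_t\subset[\lambda]$ it contains $t$-special sets with arbitrarily large minimum. This rules out an $\ell_1$ spreading model. For the rest of (2), list these sets $F_t$ one after another, choose subsequences of $(e_n)_{n\in H}$ following their members, and apply Lemma \ref{ultra}.

It remains to verify the hypothesis of Lemma \ref{criterion}. Let $\mu_i$ be the image of $\pi_i$ under $n\mapsto\beta_n$. For each branch $\xi$, choose increasing indices $i(\xi,l)\in B_{\xi|l}$ along which $\mu_i$ converges weak$^*$ to a probability measure $\mu^\xi$ on $\Delta$. Since the $F_t$ are disjoint, there is $T(\xi)\ge2$ with $\mu^\xi(\bigcup_{t>T(\xi)}F_t)<1/2$. By Baire's theorem, there are $T$ and $\lambda$ such that $\{\xi:T(\xi)=T\}$ is dense in $[\lambda]$. Given $m$ and $\nu_1,\dots,\nu_k$, choose $\xi_p\in[\nu_p]$ with $T(\xi_p)=T$. Choose also an open set $O\supset\bigcup_{t>T}F_t$ with $\mu^{\xi_p}(O)<1/2$ for all $p\le k$.

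Put $h_0=0$ and $O_0=\emptyset$. Given $h_{p-1}$ and a clopen set $O_{p-1}\subset O$, choose $i_p\in B_{\nu_p}\cap[2^m,\infty)$ with
\[
\min\supp y_{i_p}>h_{p-1}\quad\text{and}\quad\mu_{i_p}(O_{p-1})<1/2.
\]
Let $G_p=\{n\in\supp y_{i_p}:\beta_n\notin O_{p-1}\}$ and $N_p=\max\supp y_{i_p}$. Choose $h_p>N_p$ so large that the cylinders $[\zeta_{t,j}|h_p]$, for $T<t\le N_p$ and $j\le t$, lie in $O$. Let $O_p$ be the union of $O_{p-1}$ and these cylinders.

A $t$-special set with $t\le T$ meets at most $T$ of the $G_p$. Suppose that $t>T$ and that a $t$-special set meets $G_p$, $G_q$ and $G_r$, where $p<q<r$. Then $t\le N_p$. If $n_j$ is one of its elements in $G_r$, then $n_{j-1}\ge\min G_q>h_p$. Hence
\[
\beta_{n_j}\in[\zeta_{t,j}|h_p]\subset O_{r-1},
\]
contrary to the definition of $G_r$. So every special set meets at most $T$ of the $G_p$.
\end{proof}

\subsection{Weights on all basic sequences}
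One may also try to dispense with Haar systems. Could every normalized basic sequence in $X$ be given a positive weight, so that every array has a subarray satisfying the estimate of Theorem \ref{main}(2) with the weights of its rows? Any uncountable family has infinitely many members whose weights exceed a common positive number. The next example therefore gives a negative answer.

\begin{proposition}
There is a Banach space with the Lebesgue property and a normalized $1$-unconditional basis $(e_{\alpha,n})_{\alpha<\omega_1,n\in\N}$ with the following property. If $\alpha_1>\dots>\alpha_k$, and an asymptotic model $(v_j)$ is generated by an array whose $j$th row is a subsequence of $(e_{\alpha_j,n})_n$ for $j\le k$, then $\|v_1+\dots+v_k\|\le1$.
\end{proposition}
\begin{proof}
For each $\alpha<\omega_1$, fix an injection $g_\alpha:\alpha\to\N$. Let $\Gamma=\omega_1\times\N$. Call $\{(\alpha_1,n_1),\dots,(\alpha_k,n_k)\}$ special if
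\[
\alpha_1>\dots>\alpha_k,\qquad n_1<\dots<n_k,\qquad g_{\alpha_i}(\alpha_j)\le n_i\quad\text{for }i<j.
\]
The first $k$ rows of an array as in the statement have arbitrarily distant special diagonals. This gives the estimate in $Z_{\mathcal S}$.

We verify the hypothesis of Lemma \ref{criterion}. The vectors $y_i$ are supported in $D\times\N$ for some countable $D\subset\omega_1$. For each branch $\xi$, choose increasing indices $i(\xi,l)\in B_{\xi|l}$ along which the two marginals of $\pi_i$ converge pointwise. The limits are measures $\mu^\xi$ on $D$ and $\eta^\xi$ on $\N$, each of mass at most $1$. There are a finite set $E\subset D$ and $N\in\N$ with
\[
\mu^\xi(D\setminus E)<1/4\quad\text{and}\quad\eta^\xi(\{n:n>N\})<1/4.
\]
There are countably many pairs $(E,N)$, so one pair works for a set of branches that is dense in some $[\lambda]$.

Given $m$ and $\nu_1,\dots,\nu_k$, choose $i_p$ and $G_p$ recursively. Let $N_p$ be the largest second coordinate in $G_1\cup\dots\cup G_{p-1}$, with $N_1=0$. Let $D_p$ be the finite set of those $\beta\in D$ for which $\beta<\alpha$ and $g_\alpha(\beta)\le n$ for some $(\alpha,n)\in G_1\cup\dots\cup G_{p-1}$. Using a branch in $[\nu_p]$ for which $(E,N)$ works, choose $i_p\in B_{\nu_p}\cap[2^m,\infty)$ such that
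\[
G_p=\{(\beta,n)\in\supp y_{i_p}:\beta\notin D_p\setminus E\text{ and }n\notin(N,N_p]\}
\]
satisfies $\pi_{i_p}(G_p)\ge1/2$.

A special set has at most $|E|+N$ elements $(\alpha,n)$ with $\alpha\in E$ or $n\le N$. Suppose that two of its remaining elements satisfy $(\alpha,n)\in G_p$ and $(\beta,n')\in G_q$ with $p<q$. Then $n'>N_q\ge n$, so $\beta<\alpha$ and $g_\alpha(\beta)\le n$. Thus $\beta\in D_q\setminus E$, which is impossible. We may take $T=|E|+N+1$.
\end{proof}

\section{Subspaces of $L$-embedded spaces}\label{Lemb}

A Banach space $Y$ is \emph{$L$-embedded} if $Y^{**}=Y\oplus_1Y_s$ for some subspace $Y_s$. Examples include $L_1(\mu)$ and, more generally, preduals of von Neumann algebras \cite[Chapter IV]{HWW}. Complex spaces are regarded here as real spaces. In this setting the weights of Theorem \ref{main} can be written down explicitly, by the familiar device of decomposing weak$^*$ cluster points.

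\begin{theorem}
Every closed subspace with the Schur property of an $L$-embedded space has the Lebesgue property. For a closed subspace $X$ of the predual of a von Neumann algebra, the following are equivalent.
\begin{enumerate}
\item $X$ has the Lebesgue property.
\item Every spreading model of $X$ is equivalent to the unit vector basis of $\ell_1$.
\item $X$ has the Schur property.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be a Schur subspace of an $L$-embedded space $Y$. Fix a normalized basic sequence in $X$ and a Haar system. By the Schur property and Rosenthal's theorem, each branch $\xi$ is followed by a subsequence $(x_m(\xi))_m$ equivalent to the $\ell_1$ basis. Write its weak$^*$ limit along the ultrafilter as $y_\xi+s_\xi$, with $y_\xi\in Y$ and $s_\xi\in Y_s$. An $\ell_1$ basis has no weak cluster point, so $\theta(\xi)=\|s_\xi\|$ lies in $(0,1]$. By weak$^*$ lower semicontinuity of the norm,
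\[
\lim_m\|y+ax_m(\xi)\|\ge\|y+ay_\xi\|+|a|\theta(\xi)\qquad(y\in Y,\ a\in\mathbb R).
\]
Applying this $k$ times, beginning with the innermost limit, gives
\[
\lim_{m_1}\cdots\lim_{m_k}\Big\|\sum_{j=1}^ka_jx_{m_j}(\xi_j)\Big\|\ge\Big\|\sum_{j=1}^ka_jy_{\xi_j}\Big\|+\sum_{j=1}^k\theta(\xi_j)|a_j|.
\]
By Lemma \ref{ultra} and Theorem \ref{main}, $X$ has the Lebesgue property. In particular, (3) implies (1). Theorem \ref{known}(b) shows that (1) implies (2).

Finally, suppose that (2) holds and (3) fails. Then $X$ contains a normalized weakly null basic sequence generating an $\ell_1$ spreading model. Belanger and Diestel \cite{BD} proved that every weakly null sequence in the dual of a $C^*$-algebra has a subsequence whose arithmetic means tend to zero in norm. The predual of a von Neumann algebra embeds in its dual, so our sequence has such a subsequence $(x_n)$. Then $\|x_{n+1}+\dots+x_{2n}\|=o(n)$, which contradicts the $\ell_1$ spreading model.
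\end{proof}

\end{document}
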